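\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\Prim}{\mathrm{Prim}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Faber's relations and theta relations]
{Faber's relations and theta relations\\ on powers of the universal curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

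\begin{abstract}
We compare two methods of producing tautological relations on the $n$-th
fibre power of the universal curve of genus $g$: that of Faber, based on
vanishing Chern classes, and that of Morita and Randal-Williams, based on
the vanishing of the $(g+1)$-st power of the theta divisor. We show that in
every genus Faber's relations are exactly the theta relations of positive
Leray weight. The two methods therefore agree for $n\le 2g+1$. For larger
$n$, Faber's method misses theta relations precisely in codimensions
$g+1,\dots,n-g-1$, and we determine the missing ones. Each of the two
systems of relations is generated by a single Chern class.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Overview}

Our subject is the reach of Faber's method for finding relations among
tautological classes. Genus 2 gives a first idea of the answer. There the
relations on all fibre powers of the universal curve come from two sources
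(see \cite{tavakol}): the vanishing of the Gross--Schoen cycle on the third
power, and a relation with fifteen terms on the sixth power,
\[
P_{12}P_{34}P_{56}+P_{12}P_{35}P_{46}+\dots+P_{16}P_{25}P_{34}=0,
\]
where $P_{ij}$ is the middle K\"unneth component of a diagonal. We will see
that Faber's method yields the first of these and can never yield the second.
We will also determine what it yields in every other genus.

\subsection{Setting}
Fix $g\ge2$. Let $\pi:\cC_g\to\cM_g$ be the universal smooth complex curve
and $\cC_g^n$ its $n$-th fibre power. The tautological ring of $\cC_g^n$ is
the subring of the rational Chow ring generated by the diagonals $D_{ij}$,
the cotangent classes $K_i$ and the classes $\kappa_j=\pi_*(K^{j+1})$. It is a
quotient of a ring $S_n$ of formal symbols, on which product, pullback and
pushforward are given by simple rules (\S\ref{sec-diag}). Applying these three
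operations to known relations produces new ones. The collection of everything
so obtained, for all $n$, is the \emph{system} generated by the given
relations.

\subsection{Two systems of relations}
Let $\E$ be the Hodge bundle, and let $\F_d$ be the bundle on $\cC_g^d$ with
fibre $H^0(\omega_C|_{x_1+\dots+x_d})$. A nonzero differential has only $2g-2$
zeros, so $\E$ is a subbundle of $\F_d$ when $d\ge 2g-1$. Hence
\begin{equation}\label{faber}
c_j(\F_d-\E)=0,\qquad d\ge 2g-1,\quad j>d-g.
\end{equation}
These classes generate the \emph{Faber system} $\cF=(\cF_n)$. The ideal
$\cF_0$ is the one introduced by Faber \cite{faber} to compute the
tautological ring of $\cM_g$; see also \cite[\S1]{PP} and \cite{larson}.
Bergvall \cite{bergvall} applied the same method to $\cC_g$.

For $a\in\Q^n$, let $\theta(a)$ be the pullback to $\cC_g^n$ of the symmetric
theta class, trivialized along the zero section, by
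$\sum a_i\bigl(x_i-\frac{1}{2g-2}\omega_C\bigr)$. Then
\begin{equation}\label{theta}
\theta(a)^{g+1}=0.
\end{equation}
These classes generate the \emph{theta system} $\cT=(\cT_n)$. It was introduced
in cohomology by Randal-Williams \cite{RW}, generalizing a theorem of Morita
\cite{morita}. Yin \cite{yin} studied related relations coming from the
universal Jacobian.

Randal-Williams discussed how the two methods are related, without deciding
the matter. He observed that the relations they give on the fibre powers seem
to be different: \eqref{theta} involves no kappa class other than $\kappa_1$,
whereas \eqref{faber} involves higher ones. We know of no inclusion in the
literature, in either direction, between the two systems in general genus.

\subsection{Comparison}
The K\"unneth decomposition gives $S_n$ a second grading as a vector space,
by \emph{(Leray) weight}. A class of degree $k$ and weight $s$ corresponds to
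a cohomology class of degree $s$ on $\cM_g$ with coefficients in
$H^{2k-s}(C^n)$. Let $R_n\subset S_n$ be the space of classes of weight 0 that
vanish in the cohomology of $C^n$, for a single curve $C$. This space is known
explicitly from classical invariant theory (\S\ref{sec-theta}). Our main
result is the following.

\begin{thm}[Comparison Theorem]\label{comparison}
For all $g\ge2$ and $n\ge0$, the ideal $\cF_n$ is the part of $\cT_n$ of
positive weight, and
\[
\cT_n=\cF_n\oplus R_n .
\]
The ideals $\cF_n$ and $\cT_n$ coincide in degree $k$ if and only if $k\le g$
or $k\ge n-g$. In particular $\cF_n=\cT_n$ if and only if $n\le 2g+1$.
\end{thm}

It follows that Faber's relations fail to present the tautological ring of
$\cC_g^n$ for every $g\ge 2$ and $n\ge 2g+2$. We make no claim that the theta
relations are complete in general, and we do not treat the Faber--Zagier
relations of \cite{PP}.

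\subsection{Generators}
Let $\nu_{ijk}$ be the Gross--Schoen class, i.e.\ the component of the small
diagonal of $\cC_g^3$ in $H^1\otimes H^1\otimes H^1$. Set
\begin{equation}\label{xi}
\Xi=\sum \nu_{B_0}P_{B_1}\cdots P_{B_{g-2}}\in S_{2g-1},
\end{equation}
the sum being over the partitions of $\{1,\dots,2g-1\}$ into a triple $B_0$
and $g-2$ unordered pairs. This is the multilinear form of the product of the
Ceresa class with $\theta^{g-2}$.

\begin{thm}[Generation Theorem]\label{generation}
\begin{enumerate}
\item The Faber system is generated by the single class $c_g(\F_{2g-1}-\E)$,
and also by $\Xi$. It is not generated by classes on fewer than $2g-1$ points.
\item The theta system contains $c_j(R^1\pi_*L)$ for every line bundle
$L=\omega^k(\sum a_ix_i)$ of negative fibre degree and every $j$ greater than
the rank of $R^1\pi_*L$. It is generated by one of these classes, namely
\[
c_{g+1}\bigl(R^1\pi_*\,\omega(2x_{2g+2}-x_1-\dots-x_{2g+1})\bigr).
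\]
\end{enumerate}
\end{thm}

Here Chern classes are the elements of $S_n$ given by
Grothendieck--Riemann--Roch. Part (2) says that Faber's method becomes
equivalent to the theta method, for all $n$, once it is applied to divisors
that need not be effective.

\subsection{Weights}
The weight decomposition is developed in \S\ref{sec-weight}. The use of
K\"unneth projectors on $\cC_g^n$ follows Petersen, Tavakol and Yin
\cite{PTY}. That all classes of positive weight are built from $\nu$ is, in
cohomology, due to Kawazumi and Morita \cite{KM}. We include proofs because we
need these facts in the formal ring $S_n$. We then show that one K\"unneth
component of $c_g(\F_{2g-1}-\E)$ is $\pm2\Xi$, and that three
differentiations lead from $\Xi$ to all theta relations of positive weight.

\subsection{Transfer}
The opposite inclusion is proved in \S\ref{sec-transfer}. Subtracting a point
from a line bundle multiplies the Chern polynomial of minus its direct image by
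a linear factor. For tautological bundles this recursion appears in
\cite{faber}; Ran \cite{ran} combines it with a transfer between consecutive
Hilbert schemes to compute Chern numbers. We subtract a large number of points
and then integrate them out. This reproduces the original polynomial up to a
nonzero constant. Along the way, the Chern classes beyond the rank acquire
arbitrarily large weight modulo $\cT$, which forces them into $\cT$.

\section{Preliminaries}

Throughout, $\chi=2g-2$ and $[n]=\{1,\dots,n\}$. We put
$\Lambda=\Q[\kappa_1,\kappa_2,\dots]$ with $\deg\kappa_j=j$, and
$\kappa_0=\chi$, $\kappa_{-1}=0$.

\subsection{Diagonals, partitions}\label{sec-diag}
For a finite set $I$ let
\[
S_I=\Lambda[D_{ij}:i,j\in I]\big/
\bigl(D_{ij}-D_{ji},\ D_{ij}D_{ik}-D_{ij}D_{jk}\bigr),\qquad K_i:=-D_{ii},
\]
where $\deg D_{ij}=1$ and the indices need not be distinct. We write $S_n$ for
$S_{[n]}$.

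A monomial in the $D_{ij}$ is a graph on $I$, with loops and multiple edges
allowed. The defining relation slides one end of an edge along another edge.
This preserves the connected components and the number of edges in each, and
it can turn any connected graph into a star with a prescribed centre and some
loops at that centre. So $S_I$ has a $\Lambda$-basis of
\emph{decorated partitions}
\begin{equation}\label{basis}
\prod_B K_B^{k_B}D_B .
\end{equation}
Here $B$ runs over the blocks of a partition of $I$, $D_B$ is the monomial of
any spanning tree of $B$, and $K_B=K_i$ for any $i\in B$.

A map $f:I\to J$ gives a \emph{pullback} $f^*:S_I\to S_J$,
$D_{ij}\mapsto D_{f(i)f(j)}$. We omit $f^*$ when $f$ is an inclusion, and write
$x|_{i=j}$ for the pullback that replaces $i$ by $j$. The \emph{pushforward}
$\pi_{i*}:S_I\to S_{I\setminus i}$ is defined on \eqref{basis} as follows: if
$\{i\}$ is a block with exponent $k$, replace it by the factor $\kappa_{k-1}$;
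otherwise delete $i$ from its block. It is $S_{I\setminus i}$-linear, and it
commutes with pullbacks and pushforwards in the other indices. Also
\begin{equation}\label{restrict}
\pi_{i*}(D_{ij}x)=x|_{i=j}\qquad(i\ne j).
\end{equation}
We write $\pi_{J*}=\prod_{j\in J}\pi_{j*}$ and
$\tr_{ij}x=\pi_{i*}\pi_{j*}(D_{ij}x)$. These are the rules of \cite{faber}. The
natural maps from $S_I$ to the rational Chow ring of $\cC_g^I$ respect them.

\subsection{Systems, correspondences}
\begin{defn}
A \emph{system} is a collection of homogeneous ideals, one in each $S_I$,
that is stable under pullbacks and pushforwards. We write $\gen x$ for the
smallest system containing a homogeneous class $x$.
\end{defn}
By \eqref{restrict} it is enough to check stability under pushforwards and
under pullbacks by injective maps. For disjoint sets $I,J,I'$ and classes
$y\in S_{I\sqcup J}$, $x\in S_{J\sqcup I'}$, the \emph{composite over $J$} is
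\[
y\circ x=\pi_{J*}(xy)\in S_{I\sqcup I'} .
\]
For $J=\emptyset$ this is the external product, also written $y\times x$.

\begin{lem}\label{principal}
For homogeneous $x\in S_J$, we have
$\gen x_I=\{y\circ x: y\in S_{I\sqcup J}\}$.
\end{lem}
\begin{proof}
The sets on the right lie in $\gen x$ and form a system. They contain $x$, as
one sees from \eqref{restrict} by taking for $y$ a product of diagonals.
\end{proof}

\subsection{Forms}\label{sec-forms}
To $t\in S_q$ and variables $a=(a_i)_{i\in I}$ we attach the form of degree $q$
\[
t(a)=\sum_{f:[q]\to I}a_{f(1)}\cdots a_{f(q)}\,f^*t\ \in S_I[a].
\]
It depends only on the symmetrization of $t$, and
$(t\times t')(a)=t(a)t'(a)$. If $t$ is symmetric and $I=[q]$, the coefficient
of $a_1\cdots a_q$ is $q!\,t$. Therefore a symmetric class generates the same
system as the coefficients of its forms, or as their values at rational $a$.

\subsection{Chern classes}\label{sec-chern}
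Let $L\in S_{I\sqcup\{0\}}$ be a class of degree 1 whose \emph{fibre degree}
$d(L)=\pi_{0*}L$ is an integer. The line bundle $\omega^k(\sum a_ix_i)$
corresponds to $L=kK_0+\sum a_iD_{0i}$. We define the formal class $R\pi_*L$ by
\[
\ch(R\pi_*L)=\pi_{0*}\Bigl(e^L\,\frac{K_0}{e^{K_0}-1}\Bigr),
\]
and obtain Chern classes from the Chern character by the usual universal
formulas. The rank of $-R\pi_*L$ is $r=g-1-d(L)$. Set
\[
Q_L(z)=\sum_{j\ge0}c_j(-R\pi_*L)\,z^{r-j}\ \in S_I((z^{-1})).
\]

\begin{lem}\label{recursion}
For $b\in S_I$ of degree 1 and $i\in I$,
\[
Q_{L+b}(z)=Q_L(z+b),\qquad Q_{L-D_{0i}}(z)=(z+L|_{0=i})\,Q_L(z).
\]
\end{lem}
\begin{proof}
Adding $b$ multiplies the Chern character by $e^b$, which gives the first
identity. Since $D_{0i}^2=-K_0D_{0i}$, we have
$1-e^{-D_{0i}}=D_{0i}(e^{K_0}-1)/K_0$. So by \eqref{restrict} the Chern
characters of $R\pi_*L$ and $R\pi_*(L-D_{0i})$ differ by $\exp(L|_{0=i})$. This
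gives the second.
\end{proof}

Following Mumford \cite{mumford} and Faber \cite{faber}, we define the formal
classes $\E$ and $\F_d$ by $\E=R\pi_*K_0+1$ and
\begin{equation}\label{cF}
c(\F_d)=\prod_{i=1}^d\Bigl(1+K_i-\sum_{j<i}D_{ij}\Bigr).
\end{equation}
This gives a meaning in $S_d$ to the classes \eqref{faber} that generate $\cF$.
By Lemma~\ref{recursion},
\begin{equation}\label{QF}
Q_{K_0-D_{01}-\dots-D_{0d}}(z)=\sum_j c_j(\F_d-\E)\,z^{d-g+1-j}.
\end{equation}
We also need the expansion of $c(\F_d)$ in diagonal classes; compare
\cite[\S3.2]{ran}.

\begin{lem}\label{expansion}
Summing over the partitions of $[d]$, we have
\[
c(\F_d)=\sum\ \prod_B(-1)^{|B|-1}(|B|-1)!\,(1+K_B)D_B .
\]
In particular $c(\F_d)$ is symmetric.
\end{lem}
\begin{proof}
In expanding \eqref{cF}, each $i$ either contributes $1+K_i$ or chooses a
parent $j<i$ and contributes $-D_{ij}$. The terms are thus indexed by
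increasing forests, and there are $(|B|-1)!$ increasing trees on a set $B$.
\end{proof}

\section{The weight decomposition}\label{sec-weight}

In this section we grade $S_I$ by weight and describe the theta system in each
weight. We then show that its part of positive weight lies in the Faber system
(Propositions \ref{differentiate} and \ref{primitive-chern}).

\subsection{Projectors}
Set
\[
o_i=\frac{K_i}{\chi}-\frac{\kappa_1}{2\chi^2},\qquad
P_{ij}=D_{ij}-o_i-o_j,\qquad
\nu_{ijk}=\pi_{0*}(P_{0i}P_{0j}P_{0k}).
\]
We have $\pi_{i*}1=0$, $\pi_{i*}o_i=1$ and $\pi_{i*}o_i^2=0$. It follows that
\[
p_i^0x=\pi_{i*}(o_ix),\qquad p_i^2x=o_i\,\pi_{i*}x,\qquad p_i^1=1-p_i^0-p_i^2
\]
are orthogonal projectors on $S_I$. Projectors with different indices $i$
commute, and all of them preserve every system. By \eqref{restrict}, $p_i^1$ is
composition with $P$ in the index $i$.

Call $x\in S_J$ \emph{primitive} if $\pi_{j*}x=\pi_{j*}(o_jx)=0$ for all
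$j\in J$, and let $\Prim_J$ be the space of such classes. The
\emph{primitive part} of any $x\in S_J$ is $\bigl(\prod_{j\in J}p_j^1\bigr)x$.
The primitive parts of $D_{12}$ and $D_{\{1,2,3\}}$ are $P_{12}$ and
$\nu_{123}$; the latter is the relative form of the modified diagonal of Gross
and Schoen \cite{GS}. Note that
\begin{equation}\label{PP}
\pi_{k*}(P_{ik}P_{jk})=P_{ij}\quad(k\ne i,j),\qquad \tr_{12}P_{12}=-2g .
\end{equation}
The projectors give a decomposition
\begin{equation}\label{decomp}
S_I=\bigoplus_{J\sqcup J'\subset I}o_{J'}\,\Prim_J,\qquad
o_{J'}=\prod_{i\in J'}o_i,
\end{equation}
and every system is the direct sum of its intersections with these summands. A
class in $o_{J'}\Prim_J$ has \emph{type} 1 at the indices in $J$, type 2 at
those in $J'$, and type 0 at the others.

\begin{defn}
If $t\in\Prim_J$ has degree $k$, the \emph{weight} of $o_{J'}t$ is $2k-|J|$.
We let $W^s_I\subset S_I$ be the span of the classes of weight at least $s$.
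\end{defn}
Thus the weight is twice the degree minus the sum of the types. In particular
it is at most twice the degree. The classes $o_1$, $P_{12}$, $D_{12}$ have
weight 0, the class $\nu=\nu_{123}$ has weight 1, and $\kappa_j$ has weight
$2j$.

\begin{lem}\label{weights}
\begin{enumerate}
\item Weights add under composition, and in particular under external product.
\item We have $W^0_I=S_I$, and each $W^s$ is a system.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $x$ and $y$ lie in summands of \eqref{decomp}, and compose them over
$J$. Let $j\in J$. If $x$ has type 0 at $j$, then $\pi_{j*}(xy)=x\,\pi_{j*}y$
vanishes unless $y$ has type 2 at $j$. If $x=o_jx'$ has type 2, then
$\pi_{j*}(xy)=x'\pi_{j*}(o_jy)$ vanishes unless $y$ has type 0. The same holds
with $x$ and $y$ interchanged. So the composite vanishes unless the two types
add up to 2 at each $j\in J$. In that case the total degree drops by $|J|$ and
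the sum of the types by $2|J|$.

(2) We have $p_1^2D_{\{1,2,3\}}=o_1D_{23}$, which has weight 0. A component of
$D_{\{1,2,3\}}$ with no index of type 2 has weight at least $4-3$. By symmetry,
$D_{\{1,2,3\}}\in W^0$. Now let $x,y\in S_I$, and let $x',y''$ be copies of
them on two further copies $I',I''$ of $I$. Then
\[
xy=\Bigl(\prod_{i\in I}D_{\{i,i',i''\}}\Bigr)\circ(x'\times y''),
\]
so $W^s_IW^{s'}_I\subset W^{s+s'}_I$ by (1). The generators $\kappa_j$,
$D_{ij}$ and $K_i=\chi o_i+\kappa_1/2\chi$ lie in $W^0_I$. Hence $W_I^0=S_I$
and the $W_I^s$ are ideals. Pushforwards and injective pullbacks visibly
preserve weights.
\end{proof}

\subsection{Weight zero}
A \emph{matching monomial} in $S_I$ is a product of classes $o_i$ and $P_{jk}$
in which no index occurs twice. Let $N_I$ be their span. The matching monomials
are linearly independent. Indeed, $o_{J'}\prod P_{jk}$ equals
$o_{J'}\prod D_{jk}$ plus terms \eqref{basis} with strictly finer partitions.

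\begin{prop}\label{weight-zero}
The classes of weight 0 in $S_I$ form the space $N_I$, and $W^1=\gen\nu$. Every
class of weight $s$ in $S_I$ is of the form $y\circ\nu^{\times s}$ with
$y\in N_{I\sqcup[3s]}$.
\end{prop}
\begin{proof}
The elements of $N_I$ have weight 0, and $\gen\nu\subset W^1$. So for the first
assertion it suffices to show that $S_I=N_I+\gen\nu_I$. Write $\equiv$ for
congruence modulo $\gen\nu$.

Applying the three projectors in the index 0 to $P_{01}P_{02}$ gives
\[
P_{01}P_{02}=\mu_{12}+\nu_{012}+o_0P_{12},\qquad
\mu_{12}:=\pi_{0*}(o_0P_{01}P_{02}),
\]
and $\mu_{12}$ is primitive. We compute $\pi_{0*}(P_{01}P_{02}P_{03}P_{04})$ by
grouping the factors in two ways, and find
\[
\mu_{12}P_{34}+\mu_{34}P_{12}\equiv\mu_{13}P_{24}+\mu_{24}P_{13}.
\]
Put $m=\tr_{12}\mu_{12}$. Applying $\tr_{34}$ gives
$-2g\mu_{12}+mP_{12}\equiv2\mu_{12}$. Applying $\tr_{12}$ to this gives
$-4gm\equiv2m$. Hence $m\equiv0$, then $\mu_{12}\equiv0$, and so
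\begin{equation}\label{rule1}
P_{01}P_{02}\equiv o_0P_{12}.
\end{equation}
Applying $\tr_{12}$ to \eqref{rule1} gives $P_{00}\equiv-2g\,o_0$, that is,
$K_0\equiv\chi o_0$. Next, \eqref{rule1} shows that
$o_0P_{12}P_{03}\equiv o_0P_{13}P_{02}$. Applying $\tr_{12}$ gives
$-2g\,o_0P_{03}\equiv o_0P_{03}$. Restricting this and \eqref{rule1} to
diagonals, we obtain altogether
\begin{equation}\label{rule2}
o_0P_{01}\equiv0,\qquad o_0^2\equiv0,\qquad P_{01}^2\equiv-2g\,o_0o_1 .
\end{equation}
In particular $\kappa_j=\pi_{0*}K_0^{j+1}\equiv0$ for $j\ge1$. So modulo
$\gen\nu$ the ring $S_I$ is generated by the $o_i$ and the $P_{jk}$ with
$j\neq k$. The rules \eqref{rule1} and \eqref{rule2} reduce any monomial in
these to a multiple of a matching monomial. This proves the first assertion.

By Lemmas \ref{principal} and \ref{weights}(1), a class of weight $s\ge1$ is
now of the form $y'\circ\nu$ with $y'$ of weight $s-1$. The second assertion
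follows by induction.
\end{proof}

\subsection{The theta system}\label{sec-theta}
The theta class of a line bundle $\ell$ of fibre degree 0 is
$-\frac12\pi_*(\ell^2)$. The class $\sum a_i(D_{0i}-K_0/\chi)$ differs from
$\sum a_iP_{0i}$ by a class from the base. So by \eqref{PP} the class in
\eqref{theta} is given by
\[
\theta(a)=-\tfrac12\sum_{i,j}a_ia_jP_{ij}=-\tfrac12P(a).
\]
For a set $J$ with $2g+2$ elements let
\[
\Pf_J=\sum\ \prod_{\{i,j\}}P_{ij},
\]
summed over the perfect matchings of $J$, and put $\Pf=\Pf_{[2g+2]}$. This
class is symmetric, and $\Pf(a)$ is a nonzero multiple of $P(a)^{g+1}$. By
\S\ref{sec-forms},
\[
\cT=\gen\Pf .
\]

Fix a smooth complex curve $C$ of genus $g$, and let
$\rho:S_I\to H^*(C^I,\Q)$ be restriction to the fibre. It takes $o_i$ to the
class of a point and, for $i\ne j$, takes $P_{ij}$ to the component of the
diagonal in $H^1\otimes H^1$. The kernels of $\rho$ form a system. Set
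\[
R_I=N_I\cap\ker\rho .
\]
We use the second fundamental theorem for the symplectic group
\cite[\S6]{DP}: the ideal of relations among the skew products of vectors in a
symplectic space of dimension $2g$ is generated by the Pfaffians of size
$2g+2$. As $H^1(C)$ is odd, the Koszul signs turn $\Pf$ into such a Pfaffian.
The multilinear part of the theorem and the K\"unneth formula therefore give:
\begin{equation}\label{sft}
\begin{gathered}
\text{$R_I$ is spanned by the classes $\Pf_J\cdot m$, where $J\subset I$,
$|J|=2g+2$,}\\
\text{and $m$ is a matching monomial in $S_{I\setminus J}$.}
\end{gathered}
\end{equation}
In particular $R_I\subset\cT_I$, and $R_I=0$ for $|I|\le2g+1$.

\begin{prop}\label{theta-structure}
The system $\cT$ is graded by weight. The part of $\cT_I$ of weight $s$ is
\[
\{\,r\circ\nu^{\times s}: r\in R_{I\sqcup[3s]}\,\}.
\]
Consequently $\cT_I=R_I\oplus\cT_I^+$, where $\cT^+=\cT\cap W^1$. Moreover
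$\cT^+=\gen{\Pf\times\nu}$.
\end{prop}
\begin{proof}
The class $\Pf$ has weight 0. By Lemmas \ref{principal} and \ref{weights}(1),
$\cT$ is graded, and its part of weight $s$ consists of the classes
$x\circ\Pf$ with $x$ of weight $s$. Write $x=y\circ\nu^{\times s}$ with $y$ of
weight 0. Then $x\circ\Pf=r\circ\nu^{\times s}$, where $r=y\circ\Pf$ has weight
0 and is killed by $\rho$. So $r\in R_{I\sqcup[3s]}$. Conversely every such
class $r\circ\nu^{\times s}$ lies in $\cT$, by \eqref{sft}.

For $s\ge1$ the class $x\circ\Pf=y\circ(\Pf\times\nu^{\times s})$ lies in
$\gen{\Pf\times\nu}$, and $\Pf\times\nu$ itself lies in $\cT^+$. This proves
the last assertion.
\end{proof}

The next lemma is the formal counterpart of the finite-dimensionality of the
motive of a curve \cite{kimura}.

\begin{lem}\label{symmetric}
If $t\in S_q$ is primitive and $q>2g$, then $t(a)\in\cT_I$ for all $I$ and all
$a\in\Q^I$.
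\end{lem}
\begin{proof}
We may assume that $t$ is symmetric. On two copies of $[q]$ consider
$y=\sum_\sigma\prod_iP_{i,\sigma(i)'}$, summed over all permutations $\sigma$.
The class $\rho(y)$ lies in $H^1(C)^{\otimes 2q}$ and is invariant under
permuting the first $q$ factors of $C^{2q}$. These invariants form the space
$\bigwedge^qH^1(C)\otimes H^1(C)^{\otimes q}=0$. So $y\in\cT$ by \eqref{sft}.
Since $t$ is primitive and symmetric, $y\circ t=q!\,t$. Thus $t\in\cT$.
\end{proof}

\subsection{Lowering the exponent}
Recall the class $\Xi$ from \eqref{xi}. It is symmetric and has weight 1. It is
nonzero, because its terms \eqref{basis} with coarsest partitions are the
distinct basis elements $D_{B_0}D_{B_1}\cdots D_{B_{g-2}}$.

\begin{prop}\label{differentiate}
We have $\cT^+\subset\gen\Xi$.
\end{prop}
\begin{proof}
Let $I=[2g+2]\sqcup\{i,j,k\}$, and work in the polynomial ring in
$a=(a_l)_{l\in I}$ over $S_I/\gen\Xi_I$. The form $\Xi(a)$ is a positive
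multiple of $P(a)^{g-2}\nu(a)$, so this product is zero. Now if $P(a)^sf=0$ for
some polynomial $f$, and $\partial$ is any partial derivative, then
\[
P(a)^{s+1}\partial f=P(a)\,\partial\bigl(P(a)^sf\bigr)
-s\,\partial P(a)\cdot P(a)^sf=0 .
\]
Apply this three times, differentiating in $a_i$, $a_j$ and $a_k$. The result
is $6P(a)^{g+1}\nu_{ijk}=0$. The coefficient of $a_1\cdots a_{2g+2}$ on the
left is a nonzero multiple of $\Pf\times\nu$. We conclude by Proposition
\ref{theta-structure}.
\end{proof}

\subsection{Primitive parts of Chern classes}
The two Chern classes of Theorem \ref{generation} are
\[
\gamma=c_g(\F_{2g-1}-\E)\in S_{2g-1},\qquad
\eta=c_{g+1}(-R\pi_*L_0)\in S_{2g+2},
\]
where $L_0=K_0-D_{01}-\dots-D_{0,2g+1}+2D_{0,2g+2}$. Note that $d(L_0)=-1$.

\begin{prop}\label{primitive-chern}
The primitive part of $\gamma$ is $2(-1)^g\,\Xi$, and that of $\eta$ is
$2(-1)^g\,\Pf$. Hence $\Xi\in\gen\gamma$ and $\Pf\in\gen\eta$.
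\end{prop}
\begin{proof}
Taking primitive parts is $\Lambda$-linear and commutes with external products.
So on a decorated partition it can be done block by block. The primitive part
of $K_B^kD_B\in S_B$ has weight $2k+|B|-2$. There are four cases.
\begin{itemize}
\item If $|B|=1$ and $k\le1$, it is zero.
\item If $|B|=2$ and $k=0$, it is $P_B$, of weight 0.
\item If $|B|=3$ and $k=0$, it is $\nu_B$, of weight 1.
\item Otherwise its weight is at least 2.
\end{itemize}
A nonconstant monomial in the $\kappa_j$ also has weight at least 2.

The primitive part of $\gamma$ has weight $2g-(2g-1)=1$. So the only terms of
$\gamma$ that contribute are the undecorated partitions into one triple and
$g-2$ pairs, with no kappa factor. By Lemma \ref{expansion} each has
coefficient $2(-1)^{g-2}$.

The primitive part of $\eta$ has weight 0, so only undecorated perfect matchings
contribute. Put $y=2g+2$ and $\delta=\sum_{i<y}D_{iy}$. By Lemma
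\ref{recursion} and \eqref{QF},
\[
c(-R\pi_*L_0)=\frac{c(\F_{2g+1}-\E)}{(1-\delta)(1-\delta-K_y)} .
\]
In a perfect matching, the pair containing $y$ comes from the denominator, with
coefficient 2. The other $g$ pairs come from $c(\F_{2g+1})$, with coefficient
$(-1)^g$.
\end{proof}

\section{Transfer and Chern classes}\label{sec-transfer}

We now show that Faber's relations are theta relations. The Transfer Theorem
\ref{transfer} covers all Chern classes beyond the rank. In view of \eqref{QF},
this leaves out the top Chern class $\gamma$, which is treated in
\S\ref{sec-top}. The two theorems of the overview then follow quickly.

\subsection{The transfer theorem}
\begin{thm}[Transfer Theorem]\label{transfer}
Let $L\in S_{I\sqcup\{0\}}$ be a class of degree 1 whose fibre degree $d$ is a
negative integer. Then $c_j(-R\pi_*L)\in\cT_I$ for all $j\ge g-d$. Equivalently,
$Q_L(z)$ is a polynomial in $z$ modulo $\cT_I$.
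\end{thm}
\begin{proof}
Let $x$ be a new index. The series $Q_L$ does not involve $x$, and
$\pi_{x*}(z+L|_{0=x})=d$. So Lemma \ref{recursion} gives
\[
\pi_{x*}Q_{L-D_{0x}}(z)=d\cdot Q_L(z).
\]
Fix $j\ge g-d$ and an integer $N>j$. Let $J$ be a set of $N$ new indices, and put
\[
I'=I\sqcup J,\qquad L'=L-\sum_{x\in J}D_{0x}.
\]
Iterating the last identity gives
\begin{equation}\label{iterate}
\pi_{J*}Q_{L'}(z)=d(d-1)\cdots(d-N+1)\,Q_L(z).
\end{equation}
The constant is nonzero because $d<0$.

\emph{Claim.} The coefficients of the negative powers of $z$ in $Q_{L'}(z)$ lie
in $\cT_{I'}+W^{2N}_{I'}$.

Granting this, \eqref{iterate} shows that $c_j(-R\pi_*L)\in\cT_I+W_I^{2N}$,
because $\cT$ and $W^{2N}$ are systems. Both ideals are homogeneous. The ideal
$W^{2N}_I$ is zero in degree $j$, since weights in that degree are at most
$2j$. Hence $c_j(-R\pi_*L)\in\cT_I$, as required.

To prove the Claim, note that $L'$ is a combination of $K_0$, the $D_{0i}$ and
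a class from $S_{I'}$. So we can write
\[
L'=M+b,\qquad M=(d-N)\,o_0+\ell,\qquad \ell=\sum_{i\in I'}a_iP_{0i},
\]
with $a\in\Q^{I'}$ and $b\in S_{I'}$. By Lemma \ref{recursion},
$Q_{L'}(z)=Q_M(z+b)$. The coefficients in question therefore lie in the ideal
generated by the classes $c_k(-R\pi_*M)$ with $k$ greater than the rank, that
is, with
\[
k\ge g-d+N .
\]
By Riemann--Roch, $c_k(-R\pi_*M)$ is a rational combination of products
\[
\prod_m\pi_{0*}\bigl(o_0^{u_m}K_0^{v_m}\ell^{q_m}\bigr)
\]
of degree $k$. Put $q=\sum q_m$. Such a product equals $t(a)$, where $t\in S_q$
is the external product of the classes
$\pi_{0*}(o_0^{u_m}K_0^{v_m}P_{01}\cdots P_{0q_m})$. The class $t$ is primitive
of degree $k$. If $q>2g$, then $t(a)\in\cT_{I'}$ by Lemma \ref{symmetric}. If
$q\le2g$, then $t$ has weight
\[
2k-q\ge2(N-d)>2N,
\]
and $t(a)\in W^{2N}_{I'}$ by Lemma \ref{weights}(2). This proves the Claim.
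\end{proof}

\subsection{The top Chern class}\label{sec-top}
\begin{prop}\label{top}
We have $c_j(\F_{2g-1}-\E)\in\cT_{2g-1}$ for all $j\ge g$.
\end{prop}
\begin{proof}
For $j>g$ this follows from \eqref{QF} and Theorem \ref{transfer}. For $j=g$ we
use a divisor that is not effective. Take the index set $[2g]\sqcup\{y\}$ and
\[
L=K_0-D_{01}-\dots-D_{0,2g}+D_{0y},\qquad d(L)=-1 .
\]
We have $L|_{0=y}=-\sum_{i=1}^{2g}D_{iy}$, so Lemma \ref{recursion} gives
\[
Q_{L-D_{0y}}(z)=\Bigl(z-\sum_{i=1}^{2g}D_{iy}\Bigr)Q_L(z).
\]
The left side does not involve $y$, so it is killed by $\pi_{y*}$. By
\eqref{restrict} we get
\[
z\,\pi_{y*}Q_L(z)=\sum_{i=1}^{2g}Q_{L|_{y=i}}(z),\qquad
L|_{y=i}=K_0-\sum_{l\in[2g]\setminus i}D_{0l}.
\]
Let $\gamma^{(i)}$ be the copy of the symmetric class $\gamma$ on
$[2g]\setminus i$. Comparing constant terms, and using \eqref{QF} and Theorem
\ref{transfer}, we find
\begin{equation}\label{sum-gamma}
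\sum_{i=1}^{2g}\gamma^{(i)}=\pi_{y*}\,c_{g+1}(-R\pi_*L)\in\cT_{2g}.
\end{equation}

Now fix $J\sqcup J'\subset[2g-1]$, and let $x$ be the component of $\gamma$ in
$o_{J'}\Prim_J$. The component of $\gamma^{(i)}$ in this summand is 0 if
$i\in J\sqcup J'$. Otherwise it is $x$, by symmetry. So the component of
\eqref{sum-gamma} is $(2g-|J|-|J'|)\,x$, and the coefficient is nonzero. Thus
$x\in\cT_{2g}$. Multiplying by $o_{2g}$ and pushing forward gives
$x\in\cT_{2g-1}$. As this holds for each component, $\gamma\in\cT_{2g-1}$.
\end{proof}

\begin{cor}\label{F-in-T}
We have $\cF\subset\cT^+$.
\end{cor}
\begin{proof}
Since $R_{2g-1}=0$, Proposition \ref{theta-structure} gives
$\cT_{2g-1}=\cT^+_{2g-1}$. So the classes \eqref{faber} with $d=2g-1$ lie in
$\cT^+$. By \eqref{cF}, the class $c_j(\F_{d+1}-\E)$ lies in the ideal generated
by $c_j(\F_d-\E)$ and $c_{j-1}(\F_d-\E)$. The remaining cases follow by induction
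on $d$.
\end{proof}

\subsection{Comparison and generation}
\begin{proof}[Proof of Theorem \ref{comparison}]
Propositions \ref{differentiate} and \ref{primitive-chern} and Corollary
\ref{F-in-T} give
\begin{equation}\label{chain}
\cT^+\subset\gen\Xi\subset\gen\gamma\subset\cF\subset\cT^+ .
\end{equation}
So $\cF=\cT^+$, and $\cT_n=\cF_n\oplus R_n$ by Proposition
\ref{theta-structure}.

If $n\ge2g+2$, the matching monomials on $n-2g-2$ indices have degrees
$0,1,\dots,n-2g-2$, and all these degrees occur. The classes $\Pf_J\cdot m$ in
\eqref{sft} are nonzero, since matching monomials are linearly independent.
Hence $R_n$ is nonzero in degree $k$ exactly when $g+1\le k\le n-g-1$.
\end{proof}

Together with Proposition \ref{theta-structure}, this gives a description of
Faber's relations in which no Chern class appears.

\begin{cor}\label{span}
The ideal $\cF_I$ is spanned by the classes $r\circ\nu^{\times s}$ with $s\ge1$
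and $r\in R_{I\sqcup[3s]}$. In particular $\cF_n$ is zero in weight $s$ whenever
$n+3s\le2g+1$.\qed
\end{cor}

\begin{proof}[Proof of Theorem \ref{generation}]
(1) By \eqref{chain}, $\cF=\gen\gamma=\gen\Xi$. If $n\le2g-2$, then
$\cF_n\subset W^2_n$ by Corollary \ref{span}. These ideals therefore generate a
system contained in $W^2$, which cannot contain the nonzero class $\Xi$ of
weight 1.

(2) The first assertion is Theorem \ref{transfer}. It includes $\eta\in\cT$.
Conversely $\cT=\gen\Pf\subset\gen\eta$ by Proposition \ref{primitive-chern}.
\end{proof}

\begin{rem}
The class $\eta$ is the $(g+1)$-st Chern class of a vector bundle of rank $g$.
So part (2) also reproves that the theta relations hold in the Chow ring. For
$n\ge2g+2$, the elements of $R_n$ are thus true relations, and no nonzero one
follows from Faber's.
\end{rem}

\begin{rem}
One may prefer to discard the formal classes $c_j(\E)$, $j>g$, when expanding
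\eqref{faber} by means of $c(-\E)=c(\E^\vee)$. This gives the same system. Indeed
$\gamma$ is unchanged. Theorem \ref{transfer} for $L=-D_{01}$, followed by
multiplication with $o_1$ and pushforward, shows that the discarded classes lie
in $\cT_0=\gen\gamma_0$.
\end{rem}

\section{Examples}

\subsection{The number of missing relations}
Let $H$ be the standard representation of $\mathrm{Sp}_{2g}$. The perfect
matchings span the invariants in $H^{\otimes2m}$, so the space of relations
among them has dimension
\[
r_g(m)=(2m-1)!!-\dim\bigl(H^{\otimes2m}\bigr)^{\mathrm{Sp}_{2g}}.
\]
By Theorem \ref{comparison} and the K\"unneth formula, the quotient
$\cT_n/\cF_n$ has dimension
\[
\sum_{m\ge g+1}\binom{n}{2m}\binom{n-2m}{k-m}\,r_g(m)
\]
in degree $k$. For $n=2g+2$ it is spanned by $\Pf$. As $\Pf$ is symmetric,
Faber's relations are incomplete on the relative symmetric product of degree
$2g+2$ as well.

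\subsection{Genus 2}
Here $\Xi=\nu$, so $\cF=W^1$ and $S_n/\cF_n$ has the matching monomials as a
basis. The relation $\kappa_1=0$ on $\cM_2$ arises from the identity
\[
\nu\circ\nu=\pi_{1*}\pi_{2*}(P_{12}^3)=\frac{2g+1}{2g-2}\,\kappa_1 ,
\]
which holds in every genus. The theta system is the whole kernel of $\rho$. So
the tautological ring of $\cC_2^n$ is $S_n/\cT_n$, in agreement with
\cite{tavakol}. We have $r_2(3)=15-14=1$ and $r_2(4)=105-84=21$. Faber's method
thus misses one relation on $\cC_2^6$, the one displayed in the overview. On
$\cC_2^8$ it misses $28$, $77$ and $28$ independent relations in degrees $3$, $4$
and $5$.

\subsection{Genus 3}
All of Faber's relations, for every $n$, follow from the ten-term relation
\[
\nu_{123}P_{45}+\nu_{124}P_{35}+\dots+\nu_{345}P_{12}=0
\]
on $\cC_3^5$. As a check, apply $\tr_{45}$ to the left side. The first term
gives $-6\nu_{123}$. The six terms whose pair contains exactly one of $4,5$ give
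$\nu_{123}$ each. The other three give 0, because
$\tr_{45}\nu_{i45}=p_i^1(P_{ii})=0$. The total is 0, as Corollary \ref{span}
requires for a relation of weight 1 on three points. The first theta relation
that does not follow from the ten-term relation is $\Pf$, with 105 terms, on
$\cC_3^8$.

\end{document}
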